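\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oval}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathbf d}
\newcommand{\bt}{\bar\theta}
\newcommand{\bn}{\bar\nu}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Translation hyperovals in Knuth's symplectic planes]{The translation hyperovals of Knuth's binary symplectic semifield planes}
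\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durante, Trombetti and Zhou constructed $\varphi(n)/2$ inequivalent translation hyperovals in the plane coordinatised by the symplectic derivative of Knuth's binary presemifield of order $2^n$. We prove that there are no others when $n$ is sufficiently large. The same proof shows that Kantor's flag-transitive cousin of $\PG(2,2^n)$ has no translation hyperoval when $n$ is odd and sufficiently large.
\end{abstract}
\maketitle

\section{Introduction}
A finite \emph{presemifield} $\mathbb S$ is a finite abelian group with a biadditive multiplication that has no zero divisors. It coordinatises a translation plane $\Pi(\mathbb S)$. Let $n$ be odd, let $q=2^n$, and let $\Tr$ be the absolute trace of $\F_q$. Knuth's binary presemifield $\K_n$ \cite{Knuth} is given by $x*y=xy+(y\Tr(x)+x\Tr(y))^2$. Transposing and dualising produce two further presemifields, $\K_n^t$ and $\K_n^{td}$. The latter is symplectic \cite{Kantor03}, with multiplication
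\[x\circ y=xy+\Tr(x)\sqrt y+\Tr(x^2y).\]

A \emph{hyperoval} in a plane of order $q$ consists of $q+2$ points with at most two on any line. In a translation plane with affine point set $\F_q^2$, it is a \emph{translation hyperoval} if its affine points form a coset of an $n$-dimensional $\F_2$-subspace $V$. A subspace of this dimension occurs precisely when it is \emph{scattered}, that is, meets each line through the origin in dimension at most one. It then meets exactly two of these lines trivially, and they give the two points at infinity. Payne \cite{Payne} proved that in the desarguesian plane every such $V$ meeting $x=0$ and $y=0$ trivially has an equation
\begin{equation}\label{eq:payne}
y=\lambda x^{2^d},\qquad \lambda\ne0,\quad \gcd(d,n)=1.
\end{equation}

Much less is known in other planes. Durante, Trombetti and Zhou \cite{DTZ} constructed translation hyperovals in all three Knuth planes. In $\Pi(\K_n^{td})$ these are
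\[\Oval_d=\{(y^{2^d}+y,\,y):y\in\F_q\}\cup\{(0),(1)\},\qquad\gcd(d,n)=1,\]
and they showed that $\Oval_d$ and $\Oval_e$ are equivalent exactly when $d\equiv\pm e\pmod n$. They obtained a classification only for $n=5$, by computer: $\Pi(\K_5^{td})$ has ten classes, none of which contains the point $(\infty)$. Later, Allen and Sheekey \cite{AS} showed by computer that the twisted field plane of order $64$ has no translation hyperoval. This refuted Cherowitzo's conjecture \cite{Cher} that every translation plane of even order has one.

In this paper we turn the construction of \cite{DTZ} in the symplectic plane into a classification. We prove that \emph{for all sufficiently large odd $n$, every translation hyperoval of $\Pi(\K_n^{td})$ is equivalent to some $\Oval_d$} (Theorem \ref{th:main}). Nothing is assumed about the degree or the coefficients of the defining polynomial. We also obtain a plane without translation hyperovals for every sufficiently large odd $n$, including prime $n$. The proof uses compactness and gives no explicit threshold, and it does not cover $\Pi(\K_n)$ or $\Pi(\K_n^t)$.

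We use the coordinates of \cite{DTZ}: the lines $x=b$ pass through $(\infty)$, and the lines $y=x\circ m+b$ pass through $(m)$. All fields have characteristic $2$. The submatrix of $G$ with rows $X$ and columns $Y$ is $G[X,Y]$. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

The paper is arranged as follows. In Section \ref{se:spread} we lift a hyperoval to an orthogonal spread and derive an identity among the minors of a matrix. In Section \ref{se:limits} we take limits of these matrices along a hypothetical infinite sequence of exceptions. In Section \ref{se:rank} we find a limit whose blocks have finite rank, and in Section \ref{se:clifford} we show that such a limit cannot exist. The classification follows in Section \ref{se:main}.

\section{Hyperovals and the orthogonal spread}\label{se:spread}
We start from Kantor's description of the ``cousins'' of the desarguesian plane \cite{Kantor82}. Equip $W=\F_q\oplus\F_q\oplus\F_2\oplus\F_2$ with the quadratic form $Q(x,y,c,t)=\Tr(xy)+t(t+c)$. The subspaces
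\[\Sigma_\alpha:\ y=\alpha^2x+\alpha c,\ \ t=\Tr(\alpha x)\quad(\alpha\in\F_q),\qquad\qquad \Sigma_\infty:\ x=0,\ \ t=c\]
are totally singular of dimension $n+1$, and any two meet trivially. The isometries
\[(x,y,c,t)\mapsto(x,\,y+\beta^2x+\beta c,\,c,\,t+\Tr(\beta x)),\qquad (x,y,c,t)\mapsto(y,x,c,t+c)\]
fix $z_0=(0,0,0,1)$ and act on subscripts by $\alpha\mapsto\alpha+\beta$ and $\alpha\mapsto1/\alpha$. So they generate a group that is $2$-transitive on the $\Sigma_\alpha$.

If $Q(z)=1$, the images of the spaces $\Sigma_\alpha\cap z^\perp$ form a spread of $z^\perp/\langle z\rangle$, and so define a translation plane $\Pi_z$. The plane $\Pi_{z_0}$ is desarguesian. For $z_1=(0,1,0,1)$, the space $z_1^\perp$ is given by $c=\Tr(x)$. The map $(x,y,c,t)\mapsto(x,y+t)$ on it has kernel $\langle z_1\rangle$ and sends $\Sigma_\alpha\cap z_1^\perp$ to the line $y=x\circ\alpha^2$. Hence $\Pi_{z_1}=\Pi(\K_n^{td})$.

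Call an $(n+1)$-dimensional subspace $U$ of $W$ \emph{admissible} if it meets two of the $\Sigma_\alpha$ trivially and the others in dimension one. Then $U^\perp$ is also admissible, because $\Sigma_\alpha^\perp=\Sigma_\alpha$. A translation hyperoval through the origin of $\Pi_z$ lifts to an admissible $U$ with $z\in U\subseteq z^\perp$. We shall prove that $z_0\in U$ when $n$ is large. Accordingly, call $U$ \emph{exotic} if it is admissible, meets $\Sigma_0$ and $\Sigma_\infty$ trivially, and does not contain $z_0$.

Fix an exotic $U$. As in Payne's proof, we express the intersection condition by a determinant. Let $a$ be an indeterminate, and put $a_i=a^{2^i}$, $x_i=x^{2^i}$, $y_i=y^{2^i}$ for $0\le i<n$. Consider the following additive maps from $U$ to $\F_q(a)$:
\[f_i=a_ix_i,\qquad f_\infty=c,\qquad E_i=y_i/a_i+a_ix_i+c,\qquad E_\infty=t+\textstyle\sum_ia_ix_i.\]
Let $P(a)=\det(a_0E_0,\dots,a_{n-1}E_{n-1},E_\infty)\in\F_q[a]$, computed on an $\F_2$-basis of $U$. For $\alpha\in\F_q$, squaring permutes the rows of $P(\alpha)$, so $P(\alpha)\in\F_2$. It vanishes exactly when $U\cap\Sigma_\alpha\neq0$. Therefore
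\begin{equation}\label{eq:P}
P(a)=1+a^{q-1}+(a^q+a)H(a)
\end{equation}
for a polynomial $H$. In particular the $E_j$ form a basis, and we define a matrix $G$, indexed by $\{0,\dots,n-1,\infty\}$, by $f_i=\sum_jG_{ij}E_j$. Squaring this equation and using $f_i^2=f_{i+1}$ and $E_i^2=E_{i+1}$ for $i\le n-2$ gives
\begin{equation}\label{eq:frob}
\rank\,(G_{i+1,j+1}+G_{ij}^2)_{0\le i,j\le n-2}\le2.
\end{equation}

To keep track of minors, take the exterior algebra on symbols $\psi_i^*,\psi_i$, which is commutative in characteristic $2$. Define a linear functional on it by
\[\Big\langle\prod_{i\in X}\psi_i^*\prod_{j\in Y}\psi_j\Big\rangle=\det G[X,Y],\]
with value $0$ if $|X|\ne|Y|$. Put
\[\theta=\psi^*_\infty,\qquad\bt=\psi_\infty,\qquad\nu_i=\psi_i^*\psi_i,\qquad\delta_i=\theta\psi_i+\bt\psi_i^*.\]
Let $b$ be another indeterminate and $b_i=b^{2^i}$. Replacing $a$ by $a+ab$ adds $a_i(b_i^2f_i+b_if_\infty)$ to $a_iE_i$ and $\sum b_if_i$ to $E_\infty$. By multilinearity, $P(a+ab)=P(a)\langle\Omega\rangle$, where
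\[\Omega=\prod_{i=0}^{n-1}\big(1+b_i\delta_i+b_i^2(1+\theta\bt)\nu_i\big).\]
For $S\subseteq\{0,\dots,n-1\}$, let $O_S$ be the coefficient of $b^{e(S)}$ in $\Omega$, where $e(S)=\sum_{i\in S}2^{i+1}$.

A product of three $\delta_i$ is zero. So the terms of $O_S$ come from the representations $e(S)=\sum v_i2^i$ with $v_i\in\{0,1,2\}$ and at most two $v_i$ equal to $1$. In this binary addition, a carry into a column where $e(S)$ has digit $0$ forces $v_i=1$ and a further carry. Hence no carry enters the first of three consecutive zero digits. It follows that $O_S$ involves only $\infty$ and the indices in $S+[-2,1]$, and that
\begin{equation}\label{eq:local}
O_{S\cup T}=O_SO_T\qquad\text{if }\max S+4\le\min T.
\end{equation}
Modulo $(\theta,\bt)$ we have $O_S\equiv\prod_{i\in S}\nu_i$. Modulo $\theta\bt$, the only finite indices that occur are in $S+[-1,1]$, and
\begin{equation}\label{eq:O}
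\begin{aligned}
O_h:=O_{\{h\}}&\equiv\nu_h+\delta_{h+1}+\nu_{h-1}\delta_h,\\
O_{\{h,h+1\}}&\equiv\nu_h\nu_{h+1}+\nu_h\delta_{h+2}+\nu_{h-1}\delta_h\nu_{h+1}.
\end{aligned}
\end{equation}
Finally, put $w=a^{q-1}$ and $Z=P(a)\big(1+(1+w^{-1})O_{n-1}\big)$.

\begin{lemma}\label{lm:identity}
For every $S\subseteq[2,n-5]$ we have $\langle ZO_S\rangle=w+[S=\emptyset]$.
\end{lemma}
\begin{proof}
Let $P_e,H_e$ be the coefficients of $b^e$ in $P(a+ab),H(a+ab)$. The formula for $\Omega$ gives $\deg P\le2q-2$, so $\deg H\le q-2$. By \eqref{eq:P}, for $0\le e<q$,
\[P_e=[e=0]+w+(a^q+a)H_e+aH_{e-1},\qquad P_{q+e}=a^qH_e.\]
An exponent congruent to $7$ modulo $8$ requires $v_0=v_1=v_2=1$, so it does not occur in $\Omega$. Hence $H_{e-1}=0$ when $8\mid e$, and then $P_e+(1+w^{-1})P_{q+e}=w+[e=0]$. Take $e=e(S)$ and use \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lm:nonzero}
Either $\langle Z\theta\bt\rangle\ne0$, or the row $\infty$ of $G$ is zero and $\langle Z\bt\psi_i^*\rangle\ne0$ for $0\le i<n$.
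\end{lemma}
\begin{proof}
Put $e_j=y_j+a_{j+1}x_j$, with subscripts modulo $n$. Modulo $(\theta,\bt)$, the second factor of $Z$ has the effect of adding $(1+w^{-1})f_{n-1}$ to $E_{n-1}$. This changes $a^qx_{n-1}$ to $ax_{n-1}$ in $a_{n-1}E_{n-1}$. Thus $\langle Z\theta\bt\rangle=\det(e_0,\dots,e_{n-1},c)$. If $c=0$ on $U$, then the row $\infty$ is zero and $\langle Z\bt\psi_i^*\rangle=a_i\det(e_0,\dots,e_{n-1},x_i)$.

At $a=\alpha\in\F_q$, the $e_j$ become the conjugates of $y+\alpha^2x$. As $z_0\notin U$, the subspace $c=0$ of $U$ projects injectively to $\F_q^2$. If $c\neq0$ on $U$, the image has $q-1$ nonzero vectors, so it meets some line $y=\alpha^2x$ trivially. If $c=0$ on $U$, it has $2q-1<3q$ nonzero vectors, so it meets some such line in exactly one nonzero vector, and this vector has $x\ne0$. In each case the relevant determinant is nonzero at $\alpha$.
\end{proof}

\section{Limits associated with exotic subspaces}\label{se:limits}
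Throughout Sections \ref{se:limits}--\ref{se:clifford} we suppose that exotic subspaces exist for infinitely many $n$, and we fix one for each such $n$.

Let $I=\{-4,\dots,4\}$, $J=\{-2,\dots,3\}$ and $I_\infty=\{n-3,n-2,n-1,\infty\}$. A \emph{frame} is a sequence $(i_r)$ of integers in $[10,n-10]$, not necessarily increasing, any two of which differ by at least $10$. For $h\in I$, write $(r,h)$ for the index $i_r+h$. The \emph{data} of a frame are the following tuples:
\begin{itemize}
\item $\dd_\emptyset$, consisting of $w$, $w^{-1}$, $P(a)$ and the entries of $G$ on $I_\infty$;
\item $\dd_r$, the entries of $G$ on $I_\infty\cup(i_r+I)$;
\item $\dd_{rs}$ for $r<s$, the entries between $i_r+I$ and $i_s+I$ in both directions.
\end{itemize}
Write $O^{(r)}_S=O_{i_r+S}$. By Lemma \ref{lm:identity} and \eqref{eq:local}, for any subsets $S_r\subseteq J$,
\begin{equation}\label{eq:main}
\Big\langle Z\prod_rO^{(r)}_{S_r}\Big\rangle=w+[\text{all }S_r=\emptyset].
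\end{equation}
This is a polynomial equation in the data, and its form does not depend on $n$.

Take any sequence of frames whose lengths tend to infinity. Ramsey's theorem and compactness (the existence of indiscernibles, \cite[Section 5.1]{TZ}) give a \emph{limit}. This is a field generated by data $\dd_\emptyset,\dd_r,\dd_{rs}$, with $r<s$ in $\Q$, which has two properties.
\begin{itemize}
\item[(L1)] Every increasing bijection between subsets of $\Q$ induces an isomorphism between the fields generated by their data.
\item[(L2)] If a finite Boolean combination of polynomial equations over $\F_2$ holds for all subsequences of a given length in all but finitely many of the frames, then it holds for all increasing tuples of that length in $\Q$.
\end{itemize}
In particular \eqref{eq:frob}, \eqref{eq:main} and Lemma \ref{lm:nonzero} pass to every limit. Reversing the order of a limit gives another limit.

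Fix a limit. For a finite set $S$ of rationals in $(0,1)$, let $L_S$ be the perfect closure of the field generated by the data with indices in $S\cup(\Q\setminus[0,1])$. Put $k=L_\emptyset$. The next lemma is an algebraic analogue of the Aldous--Hoover representation of exchangeable arrays \cite{Aldous}. Its proof uses the standard heir--coheir argument of model theory.

\begin{lemma}\label{lm:model}
The fields $L_r$ are linearly disjoint over $k$. There are a smooth affine $k$-variety $\cX$ and a smooth morphism of affine varieties $\cY\to\cX^2$, with $\dd_r$ regular on $\cX$ and $\dd_{rs}$ regular on $\cY$, such that the following holds. For each finite $S\subset(0,1)$, the \emph{configurations}
\[\xi_r\in\cX\quad(r\in S),\qquad\xi_{rs}\in\cY\text{ above }(\xi_r,\xi_s)\quad(r<s)\]
form an irreducible variety, and the data of $S$ are the values at its generic point. Hence \eqref{eq:main} holds for every configuration over every extension of $k$.
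\end{lemma}
\begin{proof}
In subscripts, juxtaposition denotes union. Suppose that $S_1,S_2\subseteq S$, and that each element of $T$ lies to the left or to the right of all of $S$. Then
\begin{equation}\label{eq:slide}
L_S\text{ and }L_{TS_1}L_{TS_2}\text{ are linearly disjoint over }L_{S_1}L_{S_2}.
\end{equation}
Indeed, a linear relation among elements of $L_S$ involves finitely many indices. We can move $T$ just outside $[0,1]$ without changing their order, and (L1) then gives a relation over $L_{S_1}L_{S_2}$. This proves the first assertion as well.

Fix $r<s$. For $T\subset(r,s)$ put $M_T=L_{rT}L_{Ts}$. If $r<T<T'<s$, then the ring
\[(L_{rT}\otimes_{L_r}L_{rT'})\otimes_{L_T\otimes_kL_{T'}}(L_{Ts}\otimes_{L_s}L_{T's})\]
embeds in $L_{rTT's}$. To see this, note that by \eqref{eq:slide} both brackets embed and their fraction fields are linearly disjoint over $L_TL_{T'}$, and that both are flat over $L_T\otimes_kL_{T'}$. Regrouping the four factors shows that $M_T$ and $M_{T'}$ are linearly disjoint over $L_rL_s$. So $M_T\cap M_{T'}=L_rL_s$.

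Consider the ideal of polynomial relations of $\dd_{rs}$ over $\bigcup_TM_T$. Its smallest field of definition is finitely generated, so it lies in some $M_T$. It is preserved by the order automorphisms of $\Q$ supported in $(r,s)$, so it also lies in some $M_{T'}$ with $T'>T$. It is therefore contained in $L_rL_s$. By \eqref{eq:slide} again, for every $S\ni r,s$,
\begin{equation}\label{eq:free}
\text{the relations of $\dd_{rs}$ over $L_{S\setminus r}L_{S\setminus s}$ are generated by those over $L_rL_s$.}
\end{equation}

By (L1), the $L_r$ are copies of one field $L$. Choose a smooth finitely generated subalgebra $k[\cX]$ of $L$ that contains $\dd_r$ and is so large that these relations are defined over $k(\cX^2)$. Since $L_rL_s$ is perfect, $k(\cX^2)(\dd_{rs})$ is separable over $k(\cX^2)$. So it has an affine model $\cY$, smooth over $\cX^2$, on which $\dd_{rs}$ is regular. The scheme of configurations is flat over $\cX^S$, so its coordinate ring embeds in that of its generic fibre. By \eqref{eq:free}, the latter embeds in $L_S$.
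\end{proof}

Let $K$ be an algebraically closed extension of $k$, enlarged whenever convenient. Let $\widehat K$ be an algebraic closure of $K((\tau))$, with its $\tau$-adic absolute value. In the rest of this section, $\equiv$ denotes congruence modulo the maximal ideal. We use the standard fact that the $\widehat K$-points of a dense Zariski open subset of a variety are also dense for the absolute value.

A \emph{twin configuration} is a nonempty configuration over $\widehat K$, together with a partition of $S$ into pairs, such that each $\xi_r$ is integral and reduces to a generic point of $\cX$ over $k$, and the members of a pair have the same reduction. Write $g_{rs}=G_{(r,0),(s,0)}$.

\begin{lemma}\label{lm:null}
In a twin configuration, let $\lambda_r\in K^*$ be constant on pairs, let $\epsilon\in\{0,1\}$, and put $\mu_r=\epsilon\lambda_r+\sum_sg_{rs}\lambda_s$. Then $|\mu_r|<\max(1,\max_s|g_{rs}|)$ for some $r$.
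\end{lemma}
\begin{proof}
Suppose not. A finite extension of $K((\tau))$ is again a Laurent series field over $K$, so we may assume that the configuration is defined over $K((\tau))$. Form $R$ copies of it, using $k$-embeddings of $K$ with algebraically independent images in a larger algebraically closed field. Place the copies one after another, and add one further independent generic point $\xi_*$.

For two pairs in different copies, the reductions form a generic point of $\cX^2$. Choose a point of $\cY$ above it, and lift this point by Hensel's lemma for each of the four choices of members. Treat $\xi_*$ in the same way. We obtain a configuration in which the entries between a copy and any index outside it are integral, and are congruent for the two members of a pair.

By \eqref{eq:main}, $\langle Z\prod(\alpha_r+\beta_rO_0^{(r)})\rangle=\prod\alpha_r+w\prod(\alpha_r+\beta_r)$ for all scalars $\alpha_r,\beta_r$. Hence
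\begin{equation}\label{eq:copies}
\big\langle Z(1+\epsilon+O_0^{(*)})\Lambda_1\cdots\Lambda_R\big\rangle=w^\epsilon,\qquad
\Lambda_j=\prod_{r\text{ in copy }j}\frac{\mu_r+\epsilon\lambda_r+\lambda_rO_0^{(r)}}{\mu_r}.
\end{equation}
Write $\Lambda_j=\Lambda_j^0+\Lambda'_j$, where $\Lambda_j^0$ is obtained by replacing $O_0^{(r)}$ by $\nu_{(r,0)}$. Since $\Lambda_j'\in(\theta,\bt)$, each nonzero term in the expansion of \eqref{eq:copies} has at least $R-2$ factors $\Lambda_j^0$. Call the corresponding copies clean. Expand the other factors into monomials, whose degrees and coefficients are bounded independently of $R$.

The bracket of one such monomial times the clean factors is a determinant. Its matrix is the submatrix of $G$ on the rows and columns of the monomial and all clean indices $(r,0)$, modified as follows for each clean $r$: multiply the column by $\lambda_r$, add $\mu_r+\epsilon\lambda_r$ to the diagonal entry, and divide the row by $\mu_r$. By assumption the clean rows are integral. The other rows are bounded in number and in size. The sum of the columns of a clean copy is zero in the rows of that copy, by the definition of $\mu_r$. It is divisible by $\tau$ in every other row, because the members of each pair contribute congruent integral entries. So the left side of \eqref{eq:copies} is $O(|\tau|^R)$, whereas $|w^\epsilon|=1$.
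\end{proof}

The \emph{kernels} of a limit are the elements $G_{(r,h),(s,h')}$ and $G_{(s,h),(r,h')}$, where $r<s$ and $h,h'\in I$. A kernel has \emph{finite rank} if it lies in $L_r\otimes_kL_s$. Equivalently, the matrices of its values on sets $T\times T'$ with $T<T'$ have bounded rank. For the less obvious direction, take a nonzero minor of maximal size with $T<0$ and $T'>1$, and border it by $r$ and $s$.

\begin{proposition}\label{prop:strand}
In every limit, the kernels with $h=h'$ have finite rank. The multiplication map $L_r\otimes_kL_s\to L$ sends one of $g_{rr}+g_{rs}$ and $g_{ss}+g_{sr}$ to $0$ and the other to $1$.
\end{proposition}
\begin{proof}
By \eqref{eq:frob} it suffices to treat $h=0$.

\emph{Step 1.} Twin configurations with one pair $r<r'$ exist, by density. Apply Lemma \ref{lm:null} to one, with $\lambda=1$ and both values of $\epsilon$. Since the diagonal entries are integral, we get
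\[g_{rr}+g_{rr'}\equiv\epsilon,\qquad g_{r'r'}+g_{r'r}\equiv\epsilon+1\]
for some $\epsilon\in\{0,1\}$, which we call the \emph{type} of the pair. In particular the entries within a pair are integral.

Say that $r$ \emph{sees} another pair $\{s,s'\}$ if $|g_{rs}+g_{rs'}|\ge1$. Say that \emph{no poles cancel} if $|g_{rs}+g_{rs'}|=\max(|g_{rs}|,|g_{rs'}|)$ whenever this maximum exceeds $1$. We claim:
\begin{itemize}
\item[($\dagger$)] There is no twin configuration in which all pairs have the same type $\epsilon$, no poles cancel, and the left member of each pair sees another pair.
\end{itemize}
Indeed, $\mu_r$ is a linear form in the $\lambda$'s with one coefficient for each pair. For general $\lambda$'s, its absolute value is that of its largest coefficient. For a right member, the coefficient of its own pair is a unit. So such a configuration would violate Lemma \ref{lm:null}.

\emph{Step 2.} Suppose that the function $g_{rs}$ on $\cY$, where $r<s$, is not in $k(\cX^2)$. By separability it is nonconstant on the geometric fibre above any generic point of $\cX^2$. Take two independent copies $\{1,1'\}$ and $\{2,2'\}$ of a pair, ordered as $1<2<1'<2'$. By Hensel's lemma, the four missing points of $\cY$ can be chosen integral, with $g_{12'}\not\equiv g_{12}$ and $g_{21'}\not\equiv g_{21}$. This contradicts ($\dagger$). The same holds after reversing the order. So there are rational functions $g^\pm$ on $\cX^2$ with $g_{rs}=g^+(\xi_r,\xi_s)$ for $r<s$ and $g_{rs}=g^-(\xi_r,\xi_s)$ for $r>s$.

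\emph{Step 3.} Suppose that a polar divisor of $g^\pm$ contains the diagonal. By density, it has a point that reduces to a generic point of the diagonal and at which $1/g^\pm$ is regular and zero. A small perturbation of this point gives a pair with a nonintegral entry, contrary to Step 1. As $\cX^2$ is smooth, $g^+$ and $g^-$ are therefore regular at the generic point of the diagonal. By Step 1, all pairs have the same type $\epsilon$, and the restrictions of $g^+$ and $g^-$ to the diagonal are $g_{rr}+\epsilon$ and $g_{rr}+\epsilon+1$. In particular $g^+\ne g^-$.

\emph{Step 4.} Suppose that a prime polar divisor $\Gamma$ of $g^+$ dominates both factors of $\cX^2$. We construct three pairs, ordered as $1<2<3<1'<2'<3'$. Choose points $(\xi_1,\xi_3)$ and $(\xi_{1'},\xi_{3'})$ of $\Gamma$ that reduce to the same generic point of $\Gamma$. By dominance and density, we may assume that the four functions $g^\pm(\xi,\eta)$ and $g^\pm(\eta,\xi)$ are regular at the crossed points $(\xi_1,\xi_{3'})$ and $(\xi_{1'},\xi_3)$. Now perturb $\xi_1,\xi_{1'},\xi_3,\xi_{3'}$ slightly, so that they extend to a configuration.

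The values of the four functions at the crossed points stay bounded. At the two uncrossed points, each function is integral if it has no pole along $\Gamma$, and is as large as we wish otherwise. So no poles cancel, and $1$ sees $\{3,3'\}$. Add a pair $\{2,2'\}$ whose reduction is generic over the other reductions. Its entries are integral. Since $g^+\ne g^-$, the index $2$ sees $\{1,1'\}$ and the index $3$ sees $\{2,2'\}$. This contradicts ($\dagger$).

Thus $g^+$ is regular on a product of two nonempty affine open sets, and so has finite rank. Reversing the order gives the same for $g^-$. The last assertion follows from Step 3.
\end{proof}

\section{A limit of finite rank}\label{se:rank}
To control the kernels with $h\ne h'$ we have to choose the frames. For $X\subseteq\Z_n$ put
\[\rho(X)=\dim\spn\{x_i,y_i:i\in X\}-|X|,\]
where $x_i,y_i$ are regarded as maps on $U$. This function is submodular, and squaring shows that it is invariant under translations of $\Z_n$. Complements are taken in $\Z_n$.

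\begin{lemma}\label{lm:cuts}
\begin{itemize}
\item[(a)] $\rank G[X,X^c]\le\rho(X)+1$.
\item[(b)] If $X_1\cap X_2=\emptyset$, then $\rank G[X_1,X_2]\ge\min\{\rho(X):X_1\subseteq X\subseteq X_2^c\}-2$.
\item[(c)] If $H$ is a proper subgroup of $\Z_n$, then $\rho(H),\rho(H^c)\ge|H|-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The span of $f_i$ $(i\in X_1)$, $E_j$ $(j\in X_2^c)$ and $E_\infty$ has dimension $\rank G[X_1,X_2]+|X_2^c|+1$. When $X_1=X_2^c=X$, it lies in the span of $c$, $E_\infty$ and $x_i,y_i$ $(i\in X)$. This gives (a).

In general, after adding $c$ it contains $x_i,y_i$ for $i\in X_1$, and $y_j+a_j^2x_j$ for $j\notin X_1\cup X_2$. Rado's theorem \cite[Section 11.2]{Oxley} says that from nonempty sets of vectors $T_1,\dots,T_m$ one can select one vector each, so as to span a space of dimension $\min_Y(\dim\spn\bigcup_{j\in Y}T_j+m-|Y|)$. Apply it to the sets $\{x_j,y_j\}$, modulo the $x_i,y_i$ with $i\in X_1$. Together with the latter, the selected forms span a space of dimension $\min\rho(X)+|X_2^c|$. Replacing each selected form by $y_j+a_j^2x_j$ does not lower the rank, because the products of distinct $a_j^2$ are distinct monomials. This gives (b).

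Let $H$ have index $s\ge3$. We claim that $x_i,y_i$ $(i\in H)$ are independent on every admissible subspace $U$. Otherwise, multiply a relation by an arbitrary $\lambda\in\F_q$ and take traces. This gives a nonzero $\F_{2^s}$-linear map $\lambda\mapsto(x,y)$ with $(x,y,0,0)\in U^\perp$. But a line $\F_{2^s}(x,y,0,0)$ meets $\Sigma_\alpha$, where $\alpha^2=y/x$, in dimension at least $s-1\ge2$. This proves the claim, and so $\rho(H)=|H|$. A nonzero vector of $U\otimes\F_q$ killed by $c$, $t$ and $x_i,y_i$ $(i\notin H)$ would give such a relation on $U^\perp$. So these forms span a space of dimension $n+1$, and $\rho(H^c)\ge|H|-1$.
\end{proof}

The next proof uses the method of fragments and atoms; see Hamidoune \cite{Ham}.

\begin{proposition}\label{prop:all}
There is a limit in which every kernel has finite rank.
\end{proposition}
\begin{proof}
Let $\kappa(N)=\liminf_n\min\{\rho(X):N\le|X|\le n-N\}$. This is nondecreasing in $N$, and at least $-1$. It is bounded above, by Lemma \ref{lm:cuts}(b), (L2) and Proposition \ref{prop:strand}. So it has a constant value $\kappa$ for $N\ge N_0$.

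Fix $R$. Choose $N$ large in terms of $R$ and $N_0$, and then $n$ very large and such that the minimum for $N$ equals $\kappa$. Let $\rho'$ be one of the functions $X\mapsto\rho(X)$ and $X\mapsto\rho(X^c)$, chosen so that $\rho'(X)=\kappa$ for some $X$ with $N\le|X|\le n/2$. Take a smallest such $X$, and assume $0\in X$.

Call $Y$ a \emph{fragment} if $N_0\le|Y|\le n-N_0$ and $\rho'(Y)=\kappa$. By submodularity, if two fragments of size at most $n/2$ share at least $N_0$ points, then their union and intersection are fragments. Hence two distinct translates of $X$ share fewer than $N$ points. Suppose that $X+d=X$ with $1\le d\le8$. Then the stabiliser of $X$ has order at least $n/8\ge N$. So distinct translates of $X$ are disjoint, and $X$ is a subgroup, contrary to Lemma \ref{lm:cuts}(c). Therefore $|X\cap(X+d)|<N$ for $1\le d\le8$.

We now find a frame $i_1,\dots,i_R$ with the following property. For $h\ne h'$ in $I$ and each interval $T$ of $\{1,\dots,R\}$, some fragment contains all $i_r+h$ with $r\in T$ and no $i_s+h'$ with $s\notin T$.

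If $|X\cap(X+d)|\le|X|/32$ for $1\le d\le8$, then at least $N/2$ elements $i\in X$ have $i\pm1,\dots,i\pm8\notin X$. Choose the frame among these, and use the fragment $X+h$.

Otherwise $|X\cap(X+d)|>|X|/32\ge N_0$ for some such $d$, and so $|X|<32N$. By induction, $Y_l=X+\{0,d,\dots,ld\}$ is a fragment as long as its size is at most $n/2$. Among the first $544N$ numbers $M=10(R+1)^m$, there is one for which $\{jd:M\le|j|\le RM\}$ misses $X+[-8,8]$. Take $i_r=rMd$. For $T=[r_1,r_2]$, use the fragment $i_{r_1}+h+Y_{(r_2-r_1)M}$.

Split this frame into an initial and a final segment. By Lemma \ref{lm:cuts}(a), every kernel with $h\ne h'$ has rank at most $\kappa+1$ between the two segments. Here we use the fragment containing the rows if $\rho'=\rho$, and the one containing the columns otherwise. Take a limit as $R\to\infty$, and use Proposition \ref{prop:strand} for $h=h'$.
\end{proof}

Fix this limit. The data of any $S\subset(0,1)$ lie in $\bigotimes_{r\in S}L_r$, and we apply the multiplication homomorphism from this ring to $L$. It preserves all polynomial equations, and it leaves the data of a single index unchanged. The $I\times I$ block of $G$ in position $(r,s)$ becomes $G^0$, $G^0+A$ or $G^0+B$ according as $r=s$, $r<s$ or $r>s$, for fixed matrices $G^0,A,B$. After reversing the order if necessary,
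\begin{equation}\label{eq:AB}
A_{hh}=0,\qquad B_{hh}=1,\qquad A_{h+1,g+1}=A_{hg}^2,\qquad B_{h+1,g+1}=B_{hg}^2.
\end{equation}
The last two equations follow from \eqref{eq:frob}: an $R\times R$ matrix that is constant on, above and below its diagonal has rank at least $R-2$, unless the three constants agree. The first two then follow from Proposition \ref{prop:strand}.

\section{The Clifford algebra associated with the limit}\label{se:clifford}
From now on we write the exterior product as $\wedge$. On the exterior algebra over $L$ generated by $\psi_h^*,\psi_h$ $(h\in I)$, we define a new product $uv$ as in Chevalley's construction \cite{Chev}. It is the sum over all ways of contracting some letters of $u$ with letters of $v$, followed by the exterior product of the remaining letters. Contracting $\psi_h^*$ in $u$ with $\psi_g$ in $v$ gives a factor $A_{hg}$. Contracting $\psi_g$ in $u$ with $\psi_h^*$ in $v$ gives a factor $B_{hg}$. The result is the Clifford algebra $\cC$ in which the $\psi_h$ commute and have square zero, the same holds for the $\psi_h^*$, and
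\[\psi_h^*\psi_g+\psi_g\psi_h^*=C_{hg},\qquad C=A+B.\]
We adjoin $\theta$ and $\bt$ as central elements of square zero. By \eqref{eq:AB}, the elements $\nu_h=\psi_h^*\psi_h$ and $\bn_h:=1+\nu_h=\psi_h\psi_h^*$ are idempotents.

Let $\ell(u)=\langle Z\wedge u\rangle$, computed with a single index $r$. The expansion of the minors of a sum of two matrices gives Wick's formula
\[\langle Z\wedge u_1^{(1)}\wedge\dots\wedge u_R^{(R)}\rangle=\ell(u_1\cdots u_R).\]
Let $\cA$ be the unital algebra generated by the $O_S$ with $\emptyset\ne S\subseteq J$, and let $\cA_0$ be its image modulo $(\theta,\bt)$. By \eqref{eq:main}, $\ell(1)=1+w$, and $\ell$ takes the value $w$ on every nonempty word in the generators. Hence $\chi_1(u)=\ell(uO_0)/w$ and $\chi_0=\ell+w\chi_1$ are homomorphisms $\cA\to L$, with $\chi_\epsilon(O_S)=\epsilon$. They kill nilpotent elements. So they factor through $\cA_0$, and
\begin{equation}\label{eq:kill}
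\ell\text{ vanishes on }\cA\cap(\theta,\bt).
\end{equation}

Call $d\in\{\pm1,\pm2\}$ an \emph{offset} of $A$ if $A_{h,h+d}\ne0$, and similarly for $B$. By \eqref{eq:AB} this does not depend on $h$.

\begin{lemma}\label{lm:offsets}
Neither $A$ nor $B$ has both a positive and a negative offset.
\end{lemma}
\begin{proof}
Restrict the matrices to $\{0,1,2,3\}$, and let $\lambda$ be a vector of four indeterminates. Put $\psi=\sum\lambda_h\psi_h$ and
\[u=\bigwedge_h\big((A\lambda)_h+\lambda_h\nu_h\big),\qquad v=\bigwedge_h\big((B\lambda)_h+\lambda_h\nu_h\big).\]
The definition of the product gives $u\psi=0=\psi v$. Thus $(C\lambda)_0\,uv=u(\psi\psi_0^*+\psi_0^*\psi)v=0$, and so $uv=0$. Applying $\chi_\epsilon$, we find that
\[\prod_h\big((A\lambda)_h+\epsilon\lambda_h\big)\big((B\lambda)_h+\epsilon\lambda_h\big)=0\qquad(\epsilon=0,1).\]
By \eqref{eq:AB}, each of $A$ and $B$ therefore has a row with no nonzero entry off the diagonal. Offsets of both signs would put such an entry in all four rows.
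\end{proof}

\begin{proposition}\label{prop:delta}
The algebra $\cA$ contains an element congruent to $\theta\psi_1+\bt\psi_1^*$ modulo $\theta\bt$.
\end{proposition}
\begin{proof}
Let $\cM$ be the $\cA_0$-bimodule of pairs $(\beta,\gamma)\in\cC\oplus\cC$ with $\theta\beta+\bt\gamma\in\cA+\theta\bt\cC$. We must show that $(\psi_1,\psi_1^*)\in\cM$.

For a fixed $h$, put $\phi_g=\psi_g+C_{hg}\psi_h$ and $\phi_g^*=\psi_g^*+C_{gh}\psi_h^*$. These commute with $\psi_h$ and $\psi_h^*$, and $\phi_g^*\phi_f+\phi_f\phi_g^*=C_{gf}+C_{gh}C_{hf}$. Write $\beta_S$ for the coefficient of $\theta$ in $O_S$. By \eqref{eq:O},
\[\beta_h=\psi_{h+1}+A_{h-1,h}\psi_{h-1}+\nu_{h-1}\psi_h.\]
The coefficient of $\theta$ in $O_h^2+O_h$ is $\nu_h\beta_h\nu_h+\bn_h\beta_h\bn_h$, and similarly for $\bt$. So $\cM$ contains the pair
\begin{equation}\label{eq:pair}
\begin{aligned}
\beta&=\bn_h(\phi_{h+1}+A_{h-1,h}\phi_{h-1})+\nu_h(\phi_{h+1}+B_{h-1,h}\phi_{h-1}),\\
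\gamma&=\bn_h(\phi^*_{h+1}+A_{h,h-1}\phi^*_{h-1})+\nu_h(\phi^*_{h+1}+B_{h,h-1}\phi^*_{h-1}).
\end{aligned}
\end{equation}
Let $D$ be the set of all offsets of $A$ and of $B$.

\emph{Case 1: $D$ contains none of $\{1,-1\}$, $\{1,-2\}$, $\{-1,2\}$.} Take $h=0$. Then $C_{01}C_{10}=0$, and $\phi_1^*\phi_1=\nu_0\nu_1\nu_0+\bn_0\nu_1\bn_0\in\cA_0$. The commutator of this element with $\phi_1+p\phi_{-1}$ is $(1+pC_{1,-1}+pC_{10}C_{0,-1})\phi_1$. For $p\in\{A_{-1,0},B_{-1,0}\}$ this equals $\phi_1$. The same calculation applies to $\gamma$, so $(\phi_1,\phi_1^*)\in\cM$. Taking the commutator with $\nu_1$ gives $(\psi_1,\psi_1^*)\in\cM$.

\emph{Case 2: $D$ contains one of these sets.} Give $\psi_h^*$ degree $1$ and $\psi_h$ degree $-1$. Let $\cC_T$ be the subalgebra of $\cC$ with indices in $T$, and let $\cC_T^j$ be its part of degree $j$. For $0<|g-h|\le2$, Lemma \ref{lm:offsets} gives $A_{hg}A_{gh}=0$, so
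\begin{equation}\label{eq:normal}
\nu_h\wedge\nu_g=\nu_h(\psi_h^*\psi_g^*\psi_g\psi_h+A_{gh}\psi_h^*\psi_g)+\nu_g(A_{hg}\psi_g^*\psi_h).
\end{equation}
We have $\bn_h(\nu_h\wedge\nu_g)\nu_h=A_{hg}\phi_g^*\psi_h$ and $\bn_h\nu_g\nu_h=C_{hg}\phi_g^*\psi_h$. Thus $\nu_h$, $\nu_g$ and $\nu_h\wedge\nu_g$ generate $\psi_g^*\psi_h$ whenever $g-h\in D$. Also, the commutator of $\psi_g^*\psi_h$ and $\psi_h^*\psi_f$ is $\psi_g^*\psi_f+C_{gf}\nu_h$. The steps in $D$ make every interval $T$ of at least four integers strongly connected. Hence the images of the $O_S$ with $S\subseteq T$ generate $\cC_T^0$. We use this for $T=J$ and $T=[-1,2]$.

Let $\cM'=\cM\cap(\cC_J^{-1}\oplus\cC_J^1)$. This is a bimodule over $\cA_0=\cC_J^0$. It contains every pair that comes from the algebra generated by the $O_S$ with $S\subseteq[-1,2]$. We shall prove that $\cM'=\cC_J^{-1}\oplus\cC_J^1$.

Let $\cE$ be the span of the $\psi_h^*$ $(h\in J)$ modulo its elements that are central in $\cC_J$, and let $m=\dim\cE\ge1$. The $\psi_g$ $(g\in J)$ span $\cE^*$, with $\psi_g(\psi_h^*)=C_{hg}$. The algebra $\cC_J$ acts on $\bigwedge\cE$ as the full endomorphism algebra, with $\psi_h^*$ acting by exterior multiplication and $\psi_g$ by contraction. The kernel $\mathfrak r$ is the nilpotent ideal generated by the central linear elements.

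\emph{Claim.} For each $1\le i\le m$, some $(\beta,\gamma)\in\cM'$ has $\beta\ne0$ on $\bigwedge^i\cE$.

Suppose that this fails for $i$. If $m\ge2$, let $h\in[-1,2]$ and $\cE'=\ker\psi_h$. The eigenspaces of $\nu_h$ on $\bigwedge^i\cE$ are $\bigwedge^i\cE'$ and $\psi_h^*\bigwedge^{i-1}\cE'$. One of $i$ and $i-1$ lies in $[1,m-1]$. So one of the two brackets in the first line of \eqref{eq:pair} vanishes in $\cE^*$, and $\psi_{h+1}\in\spn(\psi_h,\psi_{h-1})$ there. It follows that $m\le2$. Thus in all cases $i=1$ or $i=m$.

Let $i=1$. Lift the relation $\nu_h=\nu_h\nu_h$, and the relation \eqref{eq:normal} for $\nu_0\wedge\nu_1$, to the algebra generated by the $O_S$ with $S\subseteq[-1,2]$. In doing so, use $O_h$ and $O_{\{0,1\}}$ for the left-hand sides and for the left factors on the right. Since $\nu_h$ kills $\bigwedge^0\cE$, the coefficients of $\theta$ give, as maps on $\cE$,
\[\beta_h=u_h\psi_h,\qquad\beta_{\{0,1\}}=A_{10}u_0\psi_1+A_{01}u_1\psi_0,\qquad\text{where }u_h=\beta_h(\psi_h^*).\]
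On the other hand, $\beta_{\{0,1\}}=\nu_0\wedge\psi_2+\nu_{-1}\wedge\psi_0\wedge\nu_1$ by \eqref{eq:O}. On $\cE$ the first term is $A_{02}\psi_0$. The second is zero by Lemma \ref{lm:offsets}, since its coefficients are $A_{-1,1}A_{10}$, $A_{-1,1}A_{1,-1}$ and $A_{-1,0}A_{1,-1}$. So in $\cE^*$,
\begin{equation}\label{eq:two}
\psi_{h+1}+u_h\psi_h+A_{h-1,h}\psi_{h-1}=0\quad(h=0,1),\qquad(A_{02}+u_1A_{01})\psi_0=u_0A_{10}\psi_1.
\end{equation}

If $A_{01}=0$, then $\psi_1=u_0\psi_0$, so $u_0C_{10}=1$ and $B_{01}=C_{01}=u_0\ne0$. Lemma \ref{lm:offsets} gives $B_{10}=0$, hence $A_{10}\ne0$, hence $A_{02}=0$. This contradicts the last equation of \eqref{eq:two}.

If $A_{01}\ne0$, then $A$ has no negative offset, and $A_{02}=u_1A_{01}$. Evaluating the equation for $h=1$ at $\psi_0^*$ and $\psi_2^*$ gives
\[B_{02}+u_1B_{01}=A_{01}\ne0,\qquad u_1B_{21}+A_{01}B_{20}=1.\]
So $B$ has offsets of both signs, again a contradiction.

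Now let $i=m$, and let $\omega$ span $\bigwedge^m\cE$. We use the lifts $1+O_h$ and $1+O_0+O_1+O_{\{0,1\}}$ of $\bn_h$ and $\bn_0\wedge\bn_1$. The coefficient of $\theta$ in the second lift is
\[\bar\beta=\bn_0\wedge(\psi_1+\psi_2)+(1+\bn_{-1})\wedge\psi_0\wedge\bn_1.\]
Moving the letters $\psi^*$ to the right and using Lemma \ref{lm:offsets}, we get
\[\beta_h\omega=(\psi_{h+1}+\psi_h+B_{h-1,h}\psi_{h-1})\omega,\qquad\bar\beta\omega=\big((B_{01}+B_{02})\psi_0+B_{10}\psi_1\big)\omega.\]
Lift the relations $\bn_h=\bn_h\bn_h$ and
\[\bn_0\wedge\bn_1=(\psi_0\psi_1\psi_1^*\psi_0^*+B_{10}\psi_1\psi_0^*)\bn_0+(B_{01}\psi_0\psi_1^*)\bn_1.\]
Since $\bn_h\omega=0$, they give, for suitable scalars $u_h$,
\[\beta_h\omega=(u_h+1)\psi_h\omega,\qquad\bar\beta\omega=\big(B_{10}(u_0+1)\psi_1+B_{01}(u_1+1)\psi_0\big)\omega.\]
Comparing, we obtain \eqref{eq:two} with $B$ in place of $A$. The same contradiction follows, with the roles of $A$ and $B$ exchanged. This proves the Claim.

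Reversing products and exchanging $\psi$ with $\psi^*$, and $\theta$ with $\bt$, fixes each $O_S$ and transposes $A$ and $B$. So the Claim also holds for $\gamma$ on $\bigwedge^{i-1}\cE$. Modulo $\mathfrak r$, the bimodule $\cC_J^{-1}\oplus\cC_J^1$ is the direct sum of the spaces $\mathrm{Hom}(\bigwedge^i\cE,\bigwedge^j\cE)$ with $|i-j|=1$. These bimodules are simple and pairwise nonisomorphic, and $\cM'$ projects nontrivially to each. Hence $\cM'$ maps onto their sum.

Finally, $\mathfrak r^1\subseteq\mathfrak r^0\cC_J^1+\cC_J^1\mathfrak r^0$, where superscripts denote degrees. This follows from $\cC_J^2=\cC_J^1\cC_J^1$ and from the identity $\eta=(\eta\psi_0)\psi_0^*+\psi_0^*(\eta\psi_0)$ for central $\eta$. The same holds in degree $-1$. As $\mathfrak r^0$ is nilpotent, Nakayama's lemma gives $\cM'=\cC_J^{-1}\oplus\cC_J^1$.
\end{proof}

\section{Hyperovals in $\Pi(\K_n^{td})$}\label{se:main}
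\begin{theorem}\label{th:orthogonal}
There is an integer $n_0$ such that, for every odd $n\ge n_0$, each admissible subspace $U$ satisfies $z_0\in U\subseteq z_0^\perp$.
\end{theorem}
\begin{proof}
Suppose that exotic subspaces exist for infinitely many $n$, and let $\Delta$ be the element given by Proposition \ref{prop:delta}. Then $\Delta^2=\theta\bt$, so $\ell(\Delta)=\ell(\theta\bt)=0$ by \eqref{eq:kill}. Thus the second alternative of Lemma \ref{lm:nonzero} holds in the limit. It says that $\ell$ kills the multiples of $\theta$ and that $\ell(\bt\psi_1^*)\ne0$. Hence $\ell(\Delta)\ne0$, a contradiction.

So for large $n$ there is no exotic subspace. By $2$-transitivity, every admissible subspace then contains $z_0$. Apply this to $U$ and to $U^\perp$.
\end{proof}

\begin{theorem}\label{th:main}
Let $n\ge n_0$ be odd. Every translation hyperoval of $\Pi(\K_n^{td})$ is mapped by a translation and a shear to
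\[\Oval_d=\{(y^{2^d}+y,\,y):y\in\F_q\}\cup\{(0),(1)\}\]
for some $d$ coprime to $n$. There are exactly $\varphi(n)/2$ equivalence classes of translation hyperovals, and no translation hyperoval contains $(\infty)$.
\end{theorem}
\begin{proof}
After a translation and a shear $(x,y)\mapsto(x,y+x\circ m)$, the hyperoval contains $(0)$ and its affine points form a subspace $V$. Lift $V$ to an admissible $U$ with $z_1\in U\subseteq z_1^\perp$. By Theorem \ref{th:orthogonal},
\[U=\{(x,y,0,t):(x,y)\in V',\ t\in\F_2\},\]
where $V'$ is scattered in the desarguesian plane $\Pi_{z_0}$. The conditions on $z_1$ say that $(0,1)\in V'$ and that $\Tr(x)=0$ on $V'$. In particular $V=V'$.

One of the two desarguesian lines through the origin that meet $V$ trivially is $y=0$. The other is not $x=0$, so it is $y=\alpha x$ with $\alpha\ne0$. By Payne's theorem \eqref{eq:payne}, in the coordinates $(y,\,y+\alpha x)$, the space $V$ has an equation $y+\alpha x=\lambda y^{2^d}$ with $\gcd(d,n)=1$. Since $(0,1)\in V$, we get $\lambda=1$. Since $\Tr((y^{2^d}+y)/\alpha)=0$ for all $y$, we get $\alpha=1$. Thus the hyperoval is $\Oval_d$.

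Translations and shears fix $(\infty)$, which is not on $\Oval_d$. The number of classes follows from the existence and equivalence results of \cite[Section 4]{DTZ} quoted in the introduction.
\end{proof}

The nonsingular vectors outside $z_0^\perp$, such as $z=(1,1,1,0)$, give Kantor's flag-transitive cousin of the desarguesian plane \cite{Kantor82}.

\begin{corollary}
Let $n\ge n_0$ be odd, and let $z\notin z_0^\perp$ be nonsingular. Then the translation plane $\Pi_z$ of order $2^n$ has no translation hyperoval.
\end{corollary}
\begin{proof}
A translation hyperoval would give an admissible $U$ with $z\in U$, whereas $U\subseteq z_0^\perp$.
\end{proof}

\begin{remark}
Some lower bound on $n$ is necessary in Theorem \ref{th:main}, since $\Pi(\K_5^{td})$ has ten classes rather than two \cite{DTZ}. We expect the theorem to hold for all odd $n\ge7$, but have not proved this. The classification in $\Pi(\K_n)$ and $\Pi(\K_n^t)$ also remains open. Our argument uses the fact that $x\mapsto x\circ y$ differs from multiplication by $y$ by a map of rank at most two. This fails for $x\mapsto x*y$, because of the term $x^2\Tr(y)$.
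\end{remark}

\end{document}
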